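\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumerate}

\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\bar k}
\newcommand{\kv}{\bar k^V}
\newcommand{\route}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Large deviations of reaction fluxes at finite volume}
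\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary stochastic mass-action network in a volume $V$. We prove that the probability of a prescribed vector of reaction counts equals $\exp(-V\times\text{minimal action})$ up to a factor polynomial in $V$, provided that the counts can be realised through a state where all species are abundant. The estimate holds up to the boundary of the state space, needs no information on the minimising paths, and is uniform in the size of the network. For closed networks we obtain transition probabilities with the same precision and, if the rate equation is gradient-like, also the stationary distribution, without detailed or complex balance.
\end{abstract}

\section{Introduction}

Boltzmann's relation between entropy and probability is much more precise than a large-deviation principle. By Stirling's formula, the probability of \emph{each single} configuration of occupation numbers of $V$ independent particles is $\exp(-V\times\text{relative entropy})$ up to a power of $V$. This holds for every $V$, and also when some states are nearly empty.

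For reacting particles out of equilibrium, the role of entropy is taken by an action on paths. Patterson and Renger \cite{PR} showed that this action is an explicit relative entropy if one keeps track of the reaction fluxes, and proved the corresponding large-deviation principle. Such a principle concerns open and closed sets of paths and leaves an unspecified factor $e^{o(V)}$. In applications, however, the action is routinely used to estimate probabilities of individual states at a given volume, often near the boundary where species die out. We show that this is legitimate, with the same precision as in Stirling's formula.

\paragraph{Reacting particle system.}
Let $\sY$ and $\sR$ be finite sets of species and reactions. Reaction $r$ has rate constant $\kappa_r>0$, consumes $\alpha^r\in\NN^\sY$ and produces $\beta^r\in\NN^\sY$. The vectors $\gamma^r=\beta^r-\alpha^r$ are the columns of a matrix $\Gamma$. When the molecule numbers are $x\in\NN^\sY$, reaction $r$ fires with propensity $k_r(x)$, and its macroscopic rate at concentration $c$ is $\bk_r(c)$, where
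\[
 k_r(x)=\kappa_rV^{1-|\alpha^r|_1}\prod_{i\in\sY}x_i(x_i-1)\cdots(x_i-\alpha^r_i+1),
 \qquad \bk_r(c)=\kappa_r\prod_{i\in\sY}c_i^{\alpha^r_i}.
\]
Let $N_r(t)$ be the number of firings of $r$ up to time $t$. Under the law $\PP_x$ the state is $X(t)=x+\Gamma N(t)$. Explosion is allowed; the event $\{N(T)=n\}$ excludes it. As $V\to\infty$, the concentration $X/V$ follows the rate equation $\dot c=\Gamma\bk(c)$ \cite{Kurtz}.

A \emph{route} from $x$ is a finite sequence of reactions that can fire one after the other, starting at $x$. Its \emph{count} $n\in\NN^\sR$ records how often each reaction occurs, and we write $x\route{n}x+\Gamma n$ if such a route exists. The \emph{degree} of the network is the least integer $D\ge1$ with
\[
 \sum_{i}(\alpha^r_i+\beta^r_i)\le D\quad\text{for all }r,\qquad
 \sum_{r}(\alpha^r_i+\beta^r_i)\le D\quad\text{for all }i.
\]
Inequalities between vectors are entrywise, and a scalar added to or compared with a vector stands for the constant vector.

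\paragraph{Reaction fluxes.}
A \emph{path from $c$} is an absolutely continuous, nondecreasing function $w:[0,T]\to\RR_+^\sR$ with $w(0)=0$ and $c+\Gamma w\ge0$. With $s(j\mid k)=j\log(j/k)-j+k$, the rate functional of \cite{PR} is
\[
 \J_T(c,w)=\int_0^T\sum_{r}s\big(\dot w_r(t)\mid\bk_r(c+\Gamma w(t))\big)\,\dd t .
\]
The minimal actions for a given integrated flux and for a given final concentration are
\[
 \sA_T(c,u)=\inf\{\J_T(c,w):w(T)=u\},\qquad
 \I_T(c,c')=\inf\{\J_T(c,w):c+\Gamma w(T)=c'\}.
\]

\paragraph{Large deviations.}
Errors will be measured by
\[
 \sE:=|\sR|\,\big(\log(V|\sR|)+T+|\log T|\big).
\]
Our main result is the following.

\begin{theorem}\label{th:flux}
For every mass-action network and all $\epsilon,M>0$ there is a constant $C$ such that the following holds for all $V\ge C$ and $T>0$. Let $x\in\NN^\sY$ and $n\in\NN^\sR$ satisfy $x\le MV$ and $n\le MV$. Suppose that some route from $x$ with count $n$ visits a state $x^\circ\ge\epsilon V$, possibly as its first or last state. Then
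\begin{equation}\label{eq:main}
 \Big|\log\PP_x\big(N(T)=n\big)+V\sA_T\big(\tfrac xV,\tfrac nV\big)\Big|\le C\sE .
\end{equation}
If in addition $x\ge2D$ and $x+\Gamma n\ge2D$, then $C$ can be chosen to depend only on $D$, $\epsilon$, $M$, $\min_r\kappa_r$ and $\max_r\kappa_r$.
\end{theorem}

In particular, if the initial concentrations are bounded away from zero, then \emph{every} count of order $V$ that has positive probability obeys \eqref{eq:main}. The minimising paths may be non-unique or degenerate, and they may run along the boundary, where rates vanish. By the last sentence of the theorem, the action gives the leading order per reaction channel even for bounded-degree networks with $e^{o(V)}$ reactions.

The error has the optimal order in $V$. For independent inflows $\varnothing\to\mathsf A_r$, the left-hand side of \eqref{eq:main} is $\frac12\sum_r\log(2\pi n_r)+o(1)$. The condition on $x^\circ$ cannot be dropped. For $2\mathsf E\to2\mathsf E+\mathsf B$ with two molecules of $\mathsf E$, the left-hand side is $n\log2+O(\log n)$ at fixed $T$.

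Call a network \emph{closed} if $\Gamma^{\mathsf T}\mu=0$ for some strictly positive vector $\mu$ of masses. Call it \emph{consistent} if $\Gamma u=0$ for some strictly positive $u$; this holds whenever there is a positive equilibrium. For such networks we get a two-sided estimate on the fundamental solution of the chemical master equation.

\begin{theorem}\label{th:kernel}
For every closed, consistent network and all $\epsilon,M>0$ there is a constant $C$ such that the following holds for all $V\ge C$ and $T>0$. Suppose that there are routes from $x$ to $x^\circ$ and from $x^\circ$ to $y$, where $\epsilon V\le x^\circ\le MV$. Then
\[
 \Big|\log\PP_x\big(X(T)=y\big)+V\I_T\big(\tfrac xV,\tfrac yV\big)\Big|\le C\big(\log V+T+|\log T|\big).
\]
\end{theorem}

This covers all pairs of states in the communicating class of $x^\circ$, corners included. It also covers absorbing states $y$, and hence extinction probabilities.

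\paragraph{Stationary states.}
Since the error grows only linearly in $T$, we can take $T$ of order $\log V$ and reach the stationary regime. Fix a stoichiometric simplex $\sS=(c^\circ+\Gamma\RR^\sR)\cap\RR_+^\sY$ of a closed network. Suppose that the rate equation on $\sS$ is gradient-like, with a finite set $Z$ of positive equilibria (Assumption~\ref{ass:gradient}). Put $\Phi(c,c')=\inf_{T>0}\I_T(c,c')$. Let $W_z$ be the least value of $\sum_{z'\to z''}\Phi(z',z'')$ over the spanning trees of $Z$ directed towards $z$. The Freidlin--Wentzell quasipotential \cite[Ch.~6]{FW} is
\[
 W(c)=\min_{z\in Z}\big(W_z+\Phi(z,c)\big)-\min_{z\in Z}W_z .
\]

\begin{theorem}\label{th:stationary}
Under Assumption~\ref{ass:gradient} there is a constant $C$ with the following property. Let $V\ge C$, let $\sX\subset V\sS$ be a closed communicating class containing a state $\ge2D$, and let $\pi$ be its stationary distribution. Then
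\[
 V^{-C}e^{-VW(y/V)}\le\pi(y)\le V^{C}e^{-VW(y/V)}\qquad\text{for all }y\in\sX .
\]
\end{theorem}

Thus Boltzmann's relation holds state by state for irreversible and multistable systems, with $W$ as free energy. No smoothness of $W$ is needed. We do not identify the power of $V$ in any of these theorems.

\paragraph{Earlier work.}
Large-deviation principles with vanishing rates were proved under various hypotheses in \cite{SW,DRW,ADE,PR,AAPR}, and through Hamilton--Jacobi equations in \cite{GL}. They do not quantify the error. Expansions with prefactors for processes with small jumps go back to Dubrovskii, Maslov and Wentzell; see \cite{Dub,Wen,AD,GSV}. They are more precise than \eqref{eq:main} where they apply, but they need smooth, nondegenerate coefficients and information on the extremal trajectories. For complex-balanced networks, estimates as in Theorem~\ref{th:stationary} follow from the product form of $\pi$ \cite{ACK,ACGW}. The closest analogue of our results is the optimal rate $\varepsilon|\log\varepsilon|$ for vanishing viscosity, due to Chaintron and Daudin \cite{CD}, which concerns nondegenerate diffusions and also rests on an entropy estimate. We know of no earlier estimate with a logarithmic error for general reaction networks.

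\paragraph{Strategy and overview.}
The core of the paper consists of two inequalities, Propositions~\ref{prop:lower} and~\ref{prop:upper}. They hold for all volumes and rate constants, with constants depending only on $D$. They bound the probability by the actions of systems with a fixed number of molecules removed from, or added to, each species.

For the upper bound we write the log-probability in terms of the forward rates of the conditioned process, and again in terms of its backward rates. The average of the two expressions dominates the action of a continuous flow. For diffusions, such an average underlies the Benamou--Brenier formula for Schr\"odinger bridges \cite{CGP,GLR}. The interpolation we use is that of Raviart--Thomas elements; compare \cite{GM}. For the lower bound we follow a given path by point processes whose variance is adapted to the distance from the boundary. Their entropy is paid for by the removed molecules.

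Section~\ref{sec:setting} fixes notation and collects facts about routes. Section~\ref{sec:rate} analyses the rate functional, and Section~\ref{sec:ldp} proves the theorems. The point processes are constructed in the appendix.

\section{Setting}\label{sec:setting}

\subsection{The action in molecule numbers}

We write $|\cdot|$ for the maximum norm, so that $|\Gamma u|\le D|u|$. Throughout,
\[
 K:=500D .
\]
It is convenient not to divide by $V$. We put $\kv_r(x)=V\bk_r(x/V)$ and
\[
 A_T(x,w)=\int_0^T\sum_rs\big(\dot w_r\mid\kv_r(x+\Gamma w)\big)\,\dd t=V\J_T\big(\tfrac xV,\tfrac wV\big),
 \qquad G(x)=\sum_{r,i}\partial_i\kv_r(x).
\]
Each $\kv_r$ and each $\partial_i\kv_r$ is nondecreasing on $\RR_+^\sY$. For $x\in\NN^\sY$ we have $\kv_r((x-D)^+)\le k_r(x)\le\kv_r(x)$. On $\{0\le x\le M'V\}$,
\begin{equation}\label{eq:bounds}
 \kv_r\le CV,\qquad \textstyle\sum_i\partial_i\kv_r\le C,\qquad G\le C|\sR|,
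\end{equation}
where $C$ depends only on $D$, $M'$ and $\max_r\kappa_r$. We often use Young's inequality
\begin{equation}\label{eq:young}
 s(j\mid k)\ge\zeta j-(e^\zeta-1)k\qquad(\zeta\in\RR),
\end{equation}
and the bound $s(j\mid k)\le(j-k)^2/k$.

\subsection{Routes}

\begin{lemma}\label{lem:straight}
If $m\in\NN^\sR$, $x\ge2D$ and $x+\Gamma m\ge2D$, then $x\route{m}x+\Gamma m$.
\end{lemma}

\begin{proof}
Schedule the $j$-th firing of $r$ at time $j/m_r$, breaking ties arbitrarily. Just before a firing at time $\sigma$, the count is within distance $1$ of $\sigma m$. So the state is at least $x+\sigma\Gamma m-D\ge D$, and every reaction can fire.
\end{proof}

The next lemma is the usual coverability argument for Petri nets \cite{KM}.

\begin{lemma}\label{lem:short}
There is $L_0\ge1$, depending only on the network, such that for all $x^\circ\ge2D$:
\begin{enumerate}[(i)]
\item if $x\route{n}x^\circ$, then $x\route{m}x+\Gamma m\ge2D$ for some $m\le n$ with $|m|\le L_0$;
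\item if $x^\circ\route{n}y$, then $2D\le y-\Gamma m\route{m}y$ for some $m\le n$ with $|m|\le L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(x,n)$ for which some route from $x$ with count at most $n$ ends at a state $\ge2D$. They form an upward closed subset of $\NN^\sY\times\NN^\sR$, which has finitely many minimal elements by Dickson's lemma. The route of a minimal element below $(x,n)$ is also a route from $x$. This proves (i). For (ii), exchange all $\alpha^r$ and $\beta^r$, which reverses routes.
\end{proof}

\begin{lemma}\label{lem:lattice}
For a consistent network there is $C$ such that, for all $u\in\RR_+^\sR$ and $v\in\Gamma\ZZ^\sR$, some $m\in\NN^\sR$ satisfies $\Gamma m=v$ and $|m-u|\le C(1+|\Gamma u-v|)$.
\end{lemma}

\begin{proof}
The group $\Gamma\ZZ^\sR$ is free, so $\Gamma:\ZZ^\sR\to\Gamma\ZZ^\sR$ has a linear right inverse. Apply it to $v-\Gamma\lfloor u\rfloor$. Add a multiple of a strictly positive integer vector in $\ker\Gamma$ to make the result nonnegative, and then add $\lfloor u\rfloor$.
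\end{proof}

\subsection{The assumption for stationary states}

The following is used only for Theorem~\ref{th:stationary}.

\begin{assumption}[Gradient-like dynamics]\label{ass:gradient}
The network is closed. There are a nonempty finite set $Z\subset\sS$ of strictly positive equilibria and a function $U\in C^2(\RR^\sY)$ such that $\Gamma^{\mathsf T}\nabla U=0$ on $Z$ and
\[
 \nabla U(c)\cdot\Gamma\bk(c)\le-\dist(c,Z)^2\qquad\text{for all }c\in\sS .
\]
\end{assumption}

Only an ordinary Lyapunov function of the rate equation is required. If a positive, linearly stable equilibrium $z$ attracts all of $\sS$, one can take $U(c)=\int_0^\infty|\varphi_t(c)-z|_2^2\,\dd t$, where $\varphi$ is the flow. A multistable example is the closed Schl\"ogl network $\mathsf B\rightleftharpoons\mathsf A$, $2\mathsf A+\mathsf B\rightleftharpoons3\mathsf A$ when its drift has simple zeros. There $U$ is a negative multiple of a primitive of the drift.

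\section{Analysis of the rate functional}\label{sec:rate}

\subsection{Approximation by paths away from the boundary}

We need to move a path a bounded number of molecules away from the boundary, at a logarithmic cost and without changing its end points. As in the first approximation lemma of \cite{PR}, we contract the path towards an interior point, but we do so by an amount $\theta$ of order $1/V$. The two ends are repaired by short routes.

\begin{definition}
Let $L,\Lambda\ge1$ and $V\ge2\Lambda$. Let $x\in\NN^\sY$, let $\tilde x\in\{x,x+K\}$, and let $w$ be a path from $\tilde x$. An \emph{$(L,\Lambda)$-frame for $w$ with count $n$} consists of a number $\theta\in[1/V,\Lambda/V]$ and a decomposition $n=a+m+b$ in $\NN^\sR$ such that, with $x'=x+\Gamma a$,
\begin{enumerate}[(F1)]
\item $|a|,|b|\le\Lambda$, \ $x\route{a}x'$ \ and \ $x'+\Gamma m\route{b}x+\Gamma n$;
\item $x'\ge(1-\theta)\tilde x+K+2D(L+1)$;
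\item $|m-(1-\theta)w(T)|\le L$.
\end{enumerate}
\end{definition}

\begin{lemma}[Approximation I]\label{lem:frame}
Let $w$ be a path from $\tilde x\in\{x,x+K\}$, and let $V$ be large.
\begin{enumerate}[(i)]
\item In the setting of Theorem~\ref{th:flux}, if $|w(T)-n|\le1$, then $w$ has an $(L,\Lambda)$-frame with count $n$.
\item In the setting of Theorem~\ref{th:kernel}, if $|\Gamma w(T)-(y-x)|\le D$, then $w$ has an $(L,\Lambda)$-frame whose count $n$ satisfies $x+\Gamma n=y$.
\end{enumerate}
The numbers $L,\Lambda$ and the threshold for $V$ depend only on the network, $\epsilon$ and $M$. If $x\ge2D$ and $x+\Gamma n\ge2D$ in (i), they depend only on $D$, $\epsilon$ and $M$.
\end{lemma}

\begin{proof}
In case (i) put $y=x+\Gamma n$. In both cases we have $x\route{n^1}x^\circ\route{n^2}y$, and in case (i) we can take $n^1+n^2=n$. Lemma~\ref{lem:short} gives $m^1\le n^1$ and $m^2\le n^2$, of norm at most $L_0$, with
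\[
 x\route{m^1}x^1\ge2D,\qquad 2D\le y^2\route{m^2}y .
\]
If $x,y\ge2D$, take $m^1=m^2=0$ and $L_0=1$. Let $\theta=\Lambda_0/V$, with a constant $\Lambda_0\ge1$ chosen below.

(i) Put $a=\max(m^1,\lfloor\theta n^1\rfloor)\le n^1$ and $b=\max(m^2,\lfloor\theta n^2\rfloor)\le n^2$, entrywise, and $m=n-a-b$. Then $|a-\theta n^1|\le L_0$ and $|b-\theta n^2|\le L_0$. So (F3) holds with $L=2L_0+1$. The states $x'=x+\Gamma a$ and $y'=y-\Gamma b$ satisfy
\begin{equation}\label{eq:buffer}
 x'\ge(1-\theta)x+\theta x^\circ-DL_0,\qquad y'\ge(1-\theta)y+\theta x^\circ-DL_0 .
\end{equation}
Choose $\Lambda_0$ so that $\epsilon\Lambda_0\ge2K+DL_0+2D(L+1)$. Then (F2) holds and $x',y'\ge2D$. Lemma~\ref{lem:straight} gives $x^1\route{a-m^1}x'$ and $y'\route{b-m^2}y^2$. Thus (F1) holds with $\Lambda=\Lambda_0(M+1)+L_0$.

(ii) Put $x'=x+\Gamma\lfloor\theta n^1\rfloor$ and $y'=y-\Gamma\lfloor\theta n^2\rfloor$. These states are within distance $D$ of $(1-\theta)x+\theta x^\circ$ and $(1-\theta)y+\theta x^\circ$, so \eqref{eq:buffer} holds again. Moreover $|y'-x'-(1-\theta)\Gamma w(T)|\le3D$. Lemma~\ref{lem:lattice} gives $m\in\NN^\sR$ with $\Gamma m=y'-x'$ satisfying (F3), with $L$ independent of $\Lambda_0$. Choose $\Lambda_0$ as before. By conservation of mass $|x|,|y|\le CV$, so $|x'-x^1|$ and $|y'-y^2|$ are bounded. Lemma~\ref{lem:lattice} with $u=0$ and Lemma~\ref{lem:straight} give routes of bounded count from $x^1$ to $x'$ and from $y'$ to $y^2$. Joining them to the routes with counts $m^1$ and $m^2$ defines $a$ and $b$.
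\end{proof}

In the next lemma, and in Proposition~\ref{prop:glue}, constants depend only on $D$, on the extreme rate constants and on the parameters $L,\Lambda,M',B$ in the statement.

\begin{lemma}[Approximation II]\label{lem:contract}
Let $w$ be a path from $\tilde x$ with finite action, with $\tilde x+\Gamma w\le M'V$ and with an $(L,\Lambda)$-frame. Define, entrywise,
\[
 m'=\min\big(m,\lfloor(1-\theta)w(T)\rfloor\big),\qquad
 \tilde w(t)=\min\Big((1-\theta)w\big(\tfrac t{1-\theta}\big),m'\Big),\quad 0\le t\le(1-\theta)T .
\]
Then $|m-m'|\le L+1$ and $x'+\Gamma m'\route{m-m'}x'+\Gamma m$. For $\hat x\in\{x',x'-K\}$, the function $\tilde w$ is a path from $\hat x$ that ends at $m'$ and satisfies $\hat x+\Gamma\tilde w\le CV$. For each $B\ge0$,
\begin{equation}\label{eq:contract}
 A_{(1-\theta)T}(\hat x,\tilde w)+\tfrac BV|w(T)|_1\le A_T(\tilde x,w)+C\sE .
\end{equation}
\end{lemma}

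\begin{proof}
By (F3), $0\le(1-\theta)w(T)-m'\le L$ and $0\le m-m'\le L+1$. Write
\[
 c(t)=\tilde x+\Gamma w\big(\tfrac t{1-\theta}\big),\qquad j(t)=\dot w\big(\tfrac t{1-\theta}\big),\qquad \hat c=\hat x+\Gamma\tilde w .
\]
Truncation at $m'$ changes the state by at most $DL$. So (F2) and the bound $x'-(1-\theta)\tilde x\le D\Lambda+\Lambda M'$ give
\[
 (1-\theta)c+D(L+1)\le\hat c\le c+C .
\]
In particular $x'+\Gamma m'\ge K+D(L+1)$, so the remaining $m-m'$ reactions can fire in any order. It also follows that $(1-\theta)^D\kv_r(c)\le\kv_r(\hat c)\le\kv_r(c)+C$.

Until the $r$-th entry is truncated, its derivative is $j_r$, and
\[
 s(j_r\mid\kv_r(\hat c))\le s(j_r\mid\kv_r(c))+2D\theta j_r+C .
\]
Afterwards its derivative is zero. Then \eqref{eq:young} with $\zeta=-\log V$ gives
\[
 s(0\mid\kv_r(\hat c))\le\kv_r(c)+C\le s(j_r\mid\kv_r(c))+j_r\log V+C,
\]
and the integral of $j_r$ over these later times is at most $L$. Hence
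\[
 A_{(1-\theta)T}(\hat x,\tilde w)\le(1-\theta)A_T(\tilde x,w)+2D\theta|w(T)|_1+C\sE .
\]
Finally, \eqref{eq:young} with $\zeta=2D+B$ gives $\theta(2D+B)|w(T)|_1\le\theta A_T(\tilde x,w)+C|\sR|T$. As $\theta\ge1/V$, this proves \eqref{eq:contract}.
\end{proof}

\subsection{The action over long times}

The following lemma is a version, valid up to the boundary, of the exponential convergence of the Lax--Oleinik semigroup near a hyperbolic Aubry set; compare \cite{IS}.

\begin{lemma}\label{lem:long}
Under Assumption~\ref{ass:gradient} there is $C$ such that, for all $c,c'\in\sS$, $z\in Z$ and $T\ge C$,
\begin{gather}
 \I_1(c,z)+\I_1(z,c)\le C|c-z|^2,\label{eq:control}\\
 \Big|\I_T(c,c')-\min_{z\in Z}\big(\Phi(c,z)+\Phi(z,c')\big)\Big|\le Ce^{-T/C}.\label{eq:long}
\end{gather}
\end{lemma}

\begin{proof}
Choose $u$ with $\Gamma u=z-c$ and $|u|\le C|c-z|$. For $c$ near $z$, the constant fluxes $\bk(z)\pm u$ traverse the segment between $c$ and $z$ in either direction, at cost at most $C|c-z|^2$. For the other $c$, use the fluxes $\lambda\bk(z)\pm u$ with a large constant $\lambda$. Their cost is bounded, since $\bk_r((1-t)c+tz)\ge t^D\bk_r(z)$. This proves \eqref{eq:control}. Waiting at $z$ is free, so $\I_T\le C$ for $T\ge2$.

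Let $c(t)$ be the concentration along any path in $\sS$. Apply \eqref{eq:young} with $\zeta=\eta\nabla U(c(t))\cdot\gamma^r$ and sum over $r$. Since $|\Gamma^{\mathsf T}\nabla U|\le C\dist(\cdot,Z)$, for a small fixed $\eta>0$ the action on any interval $[t,t']$ is at least
\begin{equation}\label{eq:coercive}
 \eta\big(U(c(t'))-U(c(t))\big)+\frac\eta2\int_t^{t'}\dist(c(\sigma),Z)^2\,\dd\sigma .
\end{equation}

Now take a path from $c$ to $c'$ with action at most $\I_T(c,c')+e^{-T}$. By \eqref{eq:coercive}, $\int_0^T\dist(c(t),Z)^2\,\dd t\le C$. By \eqref{eq:young} with large $\zeta$, the function $c(t)$ has a modulus of continuity independent of $T$. So, for a small fixed $\delta$, only boundedly many intervals $[p,p+1]$ with $p\in\NN$ contain a time at which $\dist(c(t),Z)\ge\delta$. Hence $c(t)$ stays within $\delta$ of a single $z\in Z$ on an interval $[t_0,t_1]$ of length at least $T/C$.

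For $0\le\sigma\le(t_1-t_0)/4$ put $f(\sigma)=\int_{t_0+\sigma}^{t_1-\sigma}|c(t)-z|^2\,\dd t$. On $[t_0+\sigma,t_1-\sigma]$, compare our path with one that goes to $z$ in unit time, waits there, and returns in unit time. By \eqref{eq:control}, the action of our path on this interval is at most $-Cf'(\sigma)+e^{-T}$. Since $|U-U(z)|\le C|\cdot-z|^2$ on $\sS$, the bound \eqref{eq:coercive} yields $f\le-Cf'+Ce^{-T}$. Therefore $f((t_1-t_0)/4)\le Ce^{-T/C}$.

Consequently there are two times, at least $3$ apart, at which $|c(t)-z|^2\le Ce^{-T/C}$. Replace the path between them by a passage through $z$, with a waiting time of our choice. This gives
\[
 \Phi(c,z)+\Phi(z,c')\le\I_T(c,c')+Ce^{-T/C},\qquad \I_{T-1}(c,c')\le\I_T(c,c')+Ce^{-T/C}.
\]
The first inequality is one half of \eqref{eq:long}. Summing the second gives $\I_T\le\I_{T+p}+Ce^{-T/C}$ for all $p\in\NN$. By waiting at $z'$, we have $\limsup_p\I_{T+p}(c,c')\le\Phi(c,z')+\Phi(z',c')$ for every $z'\in Z$. This gives the other half.
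\end{proof}

\section{Large deviations}\label{sec:ldp}

In the first two subsections, $V$, $T$ and the rate constants are arbitrary positive numbers, and $C_D$ denotes constants that depend only on $D$.

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
Let $x\in\NN^\sY$, and let $w$ be a path from $x-K$ with $w(T)=n\in\NN^\sR$. Then
\[
 \log\PP_x\big(N(T)=n\big)\ge-A_T(x-K,w)-C_D\int_0^TG(x+\Gamma w)\,\dd t-C_D\sum_r\log(1+n_r).
\]
\end{proposition}

\begin{proof}
We may assume that the action is finite, so that each $\dot w_r\log\dot w_r$ is integrable. Put $c=x+\Gamma w\ge K$ and
\[
 \Theta=\sum_{r,i}\int_0^T\frac{\alpha^r_i\dot w_r}{c_i}\,\dd t .
\]
Since $\log c_i-\log(c_i-K)\ge K/c_i$,
\begin{equation}\label{eq:gain}
 A_T(x-K,w)\ge A_T(x,w)+K\Theta-K\int_0^TG(c)\,\dd t .
\end{equation}
The term $K\Theta$ will absorb the errors caused by the boundary.

\emph{Step 1: the widths.} Let $\delta=1/(8D)$. For $n_r\ge1$ and $\ell\in[0,n_r]$ define
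\[
 a_r(\ell)=\min\Big\{1+\tfrac\ell4,\ 1+\tfrac{n_r-\ell}4,\ \min_{i:\gamma^r_i\ne0}\ \min_{t\in[0,T]}\Big(\delta c_i(t)+\tfrac14|\ell-w_r(t)|\Big)\Big\}.
\]
This function is $\frac14$-Lipschitz, is at least $1$, and equals $1$ at both ends. Also
\begin{equation}\label{eq:width}
 a_r(w_r(t))\le\delta c_i(t)\qquad\text{whenever }\gamma_i^r\ne0 .
\end{equation}

To estimate $\int\dd\ell/a_r$, fix $i$ and consider $g(t)=\min_{\sigma\le t}\big(\delta c_i(\sigma)+\frac14(w_r(t)-w_r(\sigma))\big)$. On a component of $\{g<\delta c_i\}$ with end points $t_1<t_2$, we have $\dot g=\dot w_r/4$ and $g(t_1)=\delta c_i(t_1)$. Hence
\[
 \int_{t_1}^{t_2}\frac{\dot w_r}{g}\,\dd t=4\log\frac{g(t_2)}{g(t_1)}\le4\log\frac{c_i(t_2)}{c_i(t_1)}\le4\int_{t_1}^{t_2}\frac{|\dot c_i|}{c_i}\,\dd t .
\]
Elsewhere $g=\delta c_i$. So $\int_0^T\dot w_r/g\,\dd t\le\int_0^T(8D\dot w_r+4|\dot c_i|)/c_i\,\dd t$. The same bound holds for the minimum over $\sigma\ge t$. Each species is changed by at most $D$ reactions, and $|\dot c_i|\le\sum_r(\alpha^r_i+\beta^r_i)\dot w_r$. Therefore
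\[
 \sum_r\int_0^{n_r}\frac{\dd\ell}{a_r}\le8\sum_r\log(1+n_r)+24D\sum_{r,i}\int_0^T\frac{(\alpha^r_i+\beta^r_i)\dot w_r}{c_i}\,\dd t .
\]
The last sum equals $2\Theta+\sum_i\log(c_i(T)/c_i(0))$, and $c_i(T)/c_i(0)\le\prod_r(1+n_r)^{\beta^r_i}$. Thus
\begin{equation}\label{eq:entropy}
 10\sum_r\int_0^{n_r}\frac{\dd\ell}{a_r}\le480D\,\Theta+C_D\sum_r\log(1+n_r).
\end{equation}

\emph{Step 2: a trial process.} Let $\Pi_r$ be independent point processes on $[0,n_r]$, given by Lemma~\ref{lem:pin} for the widths $a_r$, with $\Pi_r=0$ if $n_r=0$. Put $\hat N_r(t)=\Pi_r(w_r(t))$ and $\hat X=x+\Gamma\hat N$. Then $\hat N(T)=n$. By \eqref{eq:width}, $|\hat X_i-c_i|\le2D\delta c_i=c_i/4$ at all times. In particular every firing is allowed.

Let $t_{r,j}$, $1\le j\le n_r$, be the ordered firing times of $r$. On $\{N(T)=n\}$, the firing times of the original process have Lebesgue density
\[
 \prod_{r,j}k_r(X(t_{r,j}-))\,\exp\Big(-\int_0^T\sum_rk_r(X)\,\dd t\Big).
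\]
The time change $w_r$ turns a unit Poisson process into one with intensity $\dot w_r$. So by Lemma~\ref{lem:pin}(i), the density of the trial firing times is at most
\[
 \prod_r\exp\Big(10\int_0^{n_r}\frac{\dd\ell}{a_r}-n_r\Big)\prod_j\dot w_r(t_{r,j}).
\]
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \log\PP_x(N(T)=n)\ge\sum_r\bigg(\EE\sum_j\log\frac{k_r(\hat X(t_{r,j}-))}{\dot w_r(t_{r,j})}+n_r-\int_0^T\EE k_r(\hat X)\,\dd t-10\int_0^{n_r}\frac{\dd\ell}{a_r}\bigg).
\end{equation}

\emph{Step 3: the expectations.} By Lemma~\ref{lem:pin}(iii),
\[
 \EE\sum_j\log\frac{k_r(\hat X(t_{r,j}-))}{\dot w_r(t_{r,j})}=\int_0^T\dot w_r(t)\,\EE\log\frac{k_r(c(t)+Y(t))}{\dot w_r(t)}\,\dd t,
\]
where $Y(t)=\gamma^r\Delta_r^*(w_r(t))+\sum_{r'\ne r}\gamma^{r'}\Delta_{r'}(w_{r'}(t))$ has independent summands. By \eqref{eq:width} and Minkowski's inequality,
\[
 |Y_i|\le c_i/4,\qquad|\EE Y_i|\le2D,\qquad\EE Y_i^2\le4D^2\delta c_i=Dc_i/2 .
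\]
So $u_i=(Y_i-D)/c_i$ satisfies $u_i\ge-\frac12$, $\EE u_i\ge-3D/c_i$ and $\EE u_i^2\le2D/c_i$. We have $k_r(c+Y)\ge\kv_r(c)\prod_i(1+u_i)^{\alpha^r_i}$, and $\log(1+u)\ge u-u^2$ for $u\ge-\frac12$. Hence
\begin{equation}\label{eq:logk}
 \EE\log k_r(c+Y)\ge\log\kv_r(c)-5D\sum_i\alpha^r_i/c_i .
\end{equation}

At a fixed time, $v_i=(\hat X_i-c_i)/c_i$ is centred, with $|v_i|\le\frac14$ and $\EE v_i^2\le D/(2c_i)$. Since $k_r(\hat X)\le\kv_r(c)\exp(\sum_i\alpha^r_iv_i)$, a second-order expansion gives
\begin{equation}\label{eq:k}
 \EE k_r(\hat X)\le\kv_r(c)\Big(1+C_D\sum_i\alpha^r_i/c_i\Big)=\kv_r(c)+C_D\sum_i\partial_i\kv_r(c).
\end{equation}

Inserting \eqref{eq:entropy}, \eqref{eq:logk} and \eqref{eq:k} into \eqref{eq:jensen}, we find
\[
 \log\PP_x(N(T)=n)\ge-A_T(x,w)-485D\,\Theta-C_D\int_0^TG(c)\,\dd t-C_D\sum_r\log(1+n_r).
\]
As $K\ge485D$, the claim follows from \eqref{eq:gain}.
\end{proof}

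\subsection{Upper bound}

We use the superposition principle in the following form \cite[Th.~3.4]{AC}. Let $(\varrho_t)_{t\in[0,T]}$ be a weakly continuous family of probability measures on $\RR^d$, and let $v$ be a Borel vector field. Suppose that $\partial_t\varrho+\operatorname{div}(v\varrho)=0$ in distributions and $\int_0^T\!\int|v|\,\dd\varrho_t\,\dd t<\infty$. Then there is a random absolutely continuous solution of $\dot z=v(t,z)$ such that $z(t)$ has law $\varrho_t$ for every $t$.

\begin{proposition}\label{prop:upper}
If $\PP_x(N(T)=n)>0$, then there is a path $w$ from $x+K$ with $|w(T)-n|\le1$ and
\[
 \log\PP_x\big(N(T)=n\big)\le-A_T(x+K,w)+2K\int_0^TG(x+K+\Gamma w)\,\dd t .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: two entropy identities.} Put $P=\PP_x(N(T)=n)$, and write $k_r[m]=k_r(x+\Gamma m)$. Let $\mathcal B$ be the finite set of counts of initial segments of routes from $x$ with count $n$. Define
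\begin{gather*}
 p_t(m)=\PP_x(N(t)=m),\qquad h_t(m)=\PP_{x+\Gamma m}(N(T-t)=n-m),\\
 \rho_t(m)=\frac{p_t(m)h_t(m)}P,\qquad J^r_t(m)=\frac{p_t(m)k_r[m]h_t(m+e_r)}P,
\end{gather*}
where $e_r$ is the $r$-th unit vector. We set $\rho$ and $J^r$ to zero outside $\mathcal B$. They are the law and the flux of the conditioned process. The flux $J^r(m)$ vanishes unless both $m$ and $m+e_r$ belong to $\mathcal B$. For $m\in\mathcal B$, the functions $p_t(m)$ and $h_t(m)$ are analytic in $t$ and positive on $(0,T)$. So their logarithms are integrable, which justifies the integrations below.

The forward equation for $p$ and the backward equation for $h$ give
\begin{equation}\label{eq:cont}
 \partial_t\rho(m)=\sum_r\big(J^r(m-e_r)-J^r(m)\big).
\end{equation}
Put $\psi(\lambda,k)=\lambda\log(\lambda/k)-\lambda$, with $\psi(0,\cdot)=0$. For $m\in\mathcal B$, define the forward and backward rates
\[
 \lambda^+_r(m)=\frac{J^r(m)}{\rho(m)}=k_r[m]\frac{h(m+e_r)}{h(m)},\qquad
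 \lambda^-_r(m)=\frac{J^r(m-e_r)}{\rho(m)}=k_r[m-e_r]\frac{p(m-e_r)}{p(m)} .
\]
Using \eqref{eq:cont}, the two Kolmogorov equations and summation by parts, we get
\begin{align*}
 \frac{\dd}{\dd t}\sum_{m\in\mathcal B}\rho\log h&=\sum_{m\in\mathcal B}\rho(m)\sum_r\big(\psi(\lambda_r^+(m),k_r[m])+k_r[m]\big),\\
 -\frac{\dd}{\dd t}\sum_{m\in\mathcal B}\rho\log p&=\sum_{m\in\mathcal B}\rho(m)\sum_r\big(\psi(\lambda_r^-(m),k_r[m-e_r])+k_r[m]\big).
\end{align*}
Since $\rho_0=\delta_0$ and $\rho_T=\delta_n$, both left-hand sides integrate to $-\log P$.

The number $\hat k_r[m]:=\kv_r(x+\Gamma m+D)$ dominates both $k_r[m]$ and $k_r[m-e_r]$, and $\psi$ decreases in its second argument. Averaging the two identities therefore gives
\begin{equation}\label{eq:average}
 -\log P\ge\int_0^T\sum_{m\in\mathcal B}\rho(m)\sum_r\Big(\tfrac12\psi(\lambda_r^+(m),\hat k_r[m])+\tfrac12\psi(\lambda_r^-(m),\hat k_r[m])+k_r[m]\Big)\dd t .
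\end{equation}

\emph{Step 2: interpolation.} For $z=m+u$ with $m\in\ZZ^\sR$ and $u\in[0,1)^\sR$, put
\[
 \varrho_t(z)=\rho_t(m),\qquad v_r(t,z)=(1-u_r)\lambda_r^-(m)+u_r\lambda^+_r(m),
\]
with $v=0$ if $m\notin\mathcal B$. Then $\varrho v_r=(1-u_r)J^r(m-e_r)+u_rJ^r(m)$ is bounded, compactly supported and continuous in $z_r$. So \eqref{eq:cont} says precisely that $\partial_t\varrho+\operatorname{div}(v\varrho)=0$.

Let $z(t)$ be the random curve given by the superposition principle. It is nondecreasing, starts in $[0,1)^\sR$ and ends in $n+[0,1)^\sR$. Moreover $m(t):=\lfloor z(t)\rfloor\in\mathcal B$ for almost every $t$. By convexity, the mean of $\psi(v_r,k)$ over a unit cell is at most $\frac12\psi(\lambda_r^+,k)+\frac12\psi(\lambda_r^-,k)$. Thus \eqref{eq:average} implies
\begin{equation}\label{eq:curve}
 -\log P\ge\EE\int_0^T\sum_r\Big(\psi\big(\dot z_r,\hat k_r[m(t)]\big)+k_r[m(t)]\Big)\dd t .
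\end{equation}
Fix a curve with the listed properties for which the integral in \eqref{eq:curve} is at most $-\log P$.

\emph{Step 3: the path.} Put $w=z-z(0)$ and $c=x+K+\Gamma w$. Then $|w(T)-n|\le1$ and $|w(t)-m(t)|\le1$, so
\[
 x+\Gamma m(t)+D\le c(t)\le x+\Gamma m(t)+K+D .
\]
Hence $w$ is a path from $x+K$, and $\hat k_r[m(t)]\le\kv_r(c(t))$. Also
\[
 k_r[m(t)]\ge\kv_r\big((c(t)-K-2D)^+\big)\ge\kv_r(c(t))-2K\sum_i\partial_i\kv_r(c(t)).
\]
Since $s(j\mid k)=\psi(j,k)+k$, the integral in \eqref{eq:curve} is at least $A_T(x+K,w)-2K\int_0^TG(c)\,\dd t$.
\end{proof}

\subsection{Fluxes and transition probabilities}

\begin{proposition}\label{prop:glue}
Let $w$ be a path from $\tilde x\in\{x,x+K\}$ with $\tilde x+\Gamma w\le M'V$, and suppose that it has an $(L,\Lambda)$-frame with count $n$. Then
\[
 \max\Big\{-\log\PP_x\big(N(T)=n\big),\ V\sA_T\big(\tfrac xV,\tfrac nV\big)\Big\}\le A_T(\tilde x,w)-\tfrac1V|w(T)|_1+C\sE .
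\]
\end{proposition}

\begin{proof}
Assume that the action is finite, and take $m'$ and $\tilde w$ from Lemma~\ref{lem:contract}. Split $[0,T]$ into three intervals of lengths $\tau$, $(1-\theta)T$ and $\tau$, where $\tau=\theta T/2$. On the first we use the route with count $a$. On the last we use the route with count $m-m'$, followed by the one with count $b$.

Each of these two outer routes has length $l\le C|\sR|$ and stays below $CV$. The propensities of its steps are at least $\kappa V^{1-D}$, where $\kappa=\min_r\kappa_r$. So the probability of following exactly this route during a time $\tau$ is at least
\[
 \frac{(\kappa V^{1-D}\tau)^l}{l!}\,e^{-C|\sR|V\tau}\ge e^{-C\sE}.
\]
The route also defines a path, by performing its steps one after the other at constant speed $l/\tau$, or by resting if $l=0$. After a fraction $\sigma$ of a step $r$, the state is at least $(1-\sigma)\alpha^r$, so $\kv_r\ge\kappa V^{1-D}(1-\sigma)^D$. The action of this path is therefore at most
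\[
 l\,\big(|\log(l/\tau)|+C\log V\big)+C|\sR|V\tau\le C\sE .
\]

Inserting $\tilde w$ between the two outer paths gives a path from $x$ that ends at $n$. The bound on $\sA_T$ follows from \eqref{eq:contract} with $\hat x=x'$ and $B=1$.

For the probability, apply Proposition~\ref{prop:lower} to $\tilde w$. By \eqref{eq:bounds} and the inequality $\log(1+m_r')\le\log V+w_r(T)/V$,
\[
 -\log\PP_{x'}\big(N((1-\theta)T)=m'\big)\le A_{(1-\theta)T}(x'-K,\tilde w)+\tfrac{C_D}V|w(T)|_1+C\sE .
\]
Now use \eqref{eq:contract} with $\hat x=x'-K$ and $B=C_D+1$, together with the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flux}]
Every path $w$ from $x$ or $x+K$ with $|w(T)-n|\le1$ stays below $M'V$, where $M'$ depends only on $D$ and $M$. By Lemma~\ref{lem:frame}(i), it has a frame with count $n$.

Apply Proposition~\ref{prop:glue} to the paths from $x$ that end at $n$, and take the infimum. This gives
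\[
 -\log\PP_x(N(T)=n)\le V\sA_T(x/V,n/V)+C\sE .
\]
Next apply it to the path $w$ of Proposition~\ref{prop:upper}. By \eqref{eq:bounds},
\[
 V\sA_T(x/V,n/V)\le A_T(x+K,w)+C\sE\le-\log\PP_x(N(T)=n)+C\sE .
\]
Apart from $D$ and the extreme rate constants, the network enters the constants only through $L$ and $\Lambda$. So the last assertion follows from that of Lemma~\ref{lem:frame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
By conservation of mass, all paths from $x$ or $x+K$ stay below $M'V$ for a fixed $M'$. For a path $w$ from $x$ with $x+\Gamma w(T)=y$, Lemma~\ref{lem:frame}(ii) and Proposition~\ref{prop:glue} give $-\log\PP_x(X(T)=y)\le A_T(x,w)+C\sE$. Taking the infimum proves the lower bound on the probability.

Conversely, let $x+\Gamma n=y$ and $\PP_x(N(T)=n)>0$. The path $w$ of Proposition~\ref{prop:upper} satisfies $|\Gamma w(T)-(y-x)|\le D$. So it has a frame whose count, possibly different from $n$, leads from $x$ to $y$. Proposition~\ref{prop:glue} gives
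\[
 V\I_T(x/V,y/V)\le A_T(x+K,w)-\tfrac1V|w(T)|_1+C\sE\le-\log\PP_x(N(T)=n)-\tfrac1V|n|_1+C\sE .
\]
Exponentiate and sum over $n$, using $\sum_ne^{-|n|_1/V}\le(2V)^{|\sR|}$.
\end{proof}

\subsection{Stationary states}

\begin{proof}[Proof of Theorem~\ref{th:stationary}]
Write $f\approx g$ if $V^{-C}\le f/g\le V^C$, uniformly in all arguments. Note that $|\sX|\approx1$. The network is consistent, since $\Gamma\bk(z)=0$ for $z\in Z$.

Let $x^*\in\sX$ with $x^*\ge2D$. For each $z\in Z$, the lattice $x^*+\Gamma\ZZ^\sR$ contains a point $x_z$ with $|x_z-Vz|\le D$. For large $V$ it is reachable from $x^*$, by Lemmas~\ref{lem:lattice} and~\ref{lem:straight}. So $x_z\in\sX$, and Theorem~\ref{th:kernel} applies to all $x,y\in\sX$, with $x^\circ=x_z$.

Take $T=C'\log V$, with $C'$ so large that the right-hand side of \eqref{eq:long} is at most $1/V$. Then
\begin{equation}\label{eq:rank}
 \PP_x(X(T)=y)\approx\sum_{z\in Z}f_z(x)g_z(y),\qquad
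 f_z(x)=e^{-V\Phi(x/V,z)},\quad g_z(y)=e^{-V\Phi(z,y/V)} .
\end{equation}
By stationarity,
\begin{equation}\label{eq:pi}
 \pi(y)\approx\sum_z\nu_zg_z(y),\qquad\text{where }\nu_z=\sum_x\pi(x)f_z(x).
\end{equation}
It remains to find $\nu$. We first note that
\begin{equation}\label{eq:sums}
 \sum_{y\in\sX}g_z(y)\approx1,\qquad\sum_{y\in\sX}g_z(y)f_{z'}(y)\approx e^{-V\Phi(z,z')}.
\end{equation}
The upper bounds follow from $\Phi\ge0$ and the triangle inequality for $\Phi$. The lower bounds follow from the term $y=x_z$ and \eqref{eq:control}.

Consider the stationary chain $X(0),X(T),X(2T),\dots$. Given this chain, label its steps independently, giving a step from $x$ to $y$ the label $z$ with probability proportional to $f_z(x)g_z(y)$. Let $q(z,z')$ be the probability that the first two labels are $z$ and $z'$. By \eqref{eq:rank} and \eqref{eq:sums},
\[
 q(z,z')\approx\sum_{x,y,y'}\pi(x)f_z(x)g_z(y)f_{z'}(y)g_{z'}(y')\approx\nu_ze^{-V\Phi(z,z')}.
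\]
The sequence of labels is stationary, so the two marginals of $q$ agree. This says that $\nu$ is an invariant measure for the jump rates $Q(z,z')=q(z,z')/\nu_z\approx e^{-V\Phi(z,z')}$ on $Z$.

By the Markov chain tree theorem \cite[Ch.~6, Lem.~3.1]{FW}, $\nu_z$ is proportional to the sum, over spanning trees directed towards $z$, of the product of $Q$ along the edges. This sum is $\approx e^{-VW_z}$. Summing \eqref{eq:pi} over $y$ gives $\sum_z\nu_z\approx1$. Hence $\nu_z\approx\exp(-V(W_z-\min_{z'}W_{z'}))$, and \eqref{eq:pi} is the claim.
\end{proof}

\appendix
\section{A point process with prescribed fluctuations}

To keep a Poisson process close to its mean, one can fix its number of points in each block of length $b$. This costs about $\frac12\log b$ per block, which would be too much in Proposition~\ref{prop:lower}. We therefore let the counts fluctuate on the scale $\sqrt b$, which brings the cost down to a constant. We identify a point process $\Pi$ with its counting function.

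\begin{lemma}\label{lem:pin}
Let $n\ge1$ be an integer, and let $a:[0,n]\to[1,\infty)$ be $\frac14$-Lipschitz with $a(0)=a(n)=1$. There is a point process $\Pi$ on $[0,n]$, with exactly $n$ points, that has the following properties.
\begin{enumerate}[(i)]
\item Its density with respect to the unit Poisson process is at most $\exp(10\int_0^n\dd\ell/a)$.
\item The fluctuation $\Delta(\ell)=\Pi(\ell)-\ell$ satisfies $\EE\Delta=0$, $|\Delta|\le2a$ and $\EE\Delta^2\le4a$.
\item There are random variables $\Delta^*(\ell)$ with $|\EE\Delta^*|\le2$, $|\Delta^*|\le2a$ and $\EE(\Delta^*)^2\le4a$ such that, for all measurable $f\ge0$,
\[
 \EE\sum_{\ell\in\Pi}f\big(\ell,\Delta(\ell-)\big)=\int_0^n\EE f\big(\ell,\Delta^*(\ell)\big)\,\dd\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell_0=0$, $b_p=\lfloor a(\ell_p)\rfloor$ and $\ell_{p+1}=\ell_p+b_p$. Since $a(\ell)\le1+(n-\ell)/4$, this sequence hits $n$, say at $\ell_q$. On the block $[\ell_p,\ell_{p+1}]$ we have $\frac34b_p\le a\le\frac52b_p$. So adjacent lengths differ by a factor less than $4$, and $q\le\frac52\int_0^n\dd\ell/a$.

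Let $\sigma_0=\sigma_q=0$, and $\sigma_p=\lfloor\frac14\sqrt{\min(b_{p-1},b_p)}\rfloor$ for $0<p<q$. Since $b_0=1$, we have $2\sigma_p+1\ge\frac18\sqrt{b_p}$ for all $p<q$. Let $\xi_p$ be independent and uniform on $\{-\sigma_p,\dots,\sigma_p\}$. In block $p$ place
\[
 M_p=b_p+\xi_{p+1}-\xi_p
\]
independent uniform points. Note that $|M_p-b_p|\le\frac12\sqrt{b_p}$, so $1\le M_p\le\frac32b_p$. Also $\Pi(\ell_p)=\ell_p+\xi_p$, and in particular $\Pi(n)=n$.

The counts $M_p$ determine the $\xi_p$. So on the support of $\Pi$, its density with respect to the Poisson process is
\[
 \prod_{p<q}\frac{e^{b_p}M_p!}{(2\sigma_p+1)\,b_p^{M_p}}
 \le\prod_{p<q}\frac{e\sqrt{M_p}\,e^{s(M_p\mid b_p)}}{2\sigma_p+1}
 \le\Big(8\sqrt{3/2}\;e^{5/4}\Big)^q\le e^{4q}.
\]
This proves (i).

Let $\ell=\ell_p+\vartheta b$ with $0\le\vartheta\le1$, where $b=b_p$ and $M=M_p$. Both $\Pi(\ell)$ and $\Pi(\ell-)$ lie between $\ell_p+\xi_p$ and $\ell_{p+1}+\xi_{p+1}$. They are thus within $\frac54b\le2a(\ell)$ of $\ell$. Put $\chi=(1-\vartheta)\xi_p+\vartheta\xi_{p+1}$, which is centred and bounded by $\frac14\sqrt b$. Given the $\xi$'s, $\Delta(\ell)$ is $\chi$ plus a centred $\mathrm{Bin}(M,\vartheta)$ variable. So $\EE\Delta=0$ and $\EE\Delta^2\le\frac b{16}+\frac b4$, which proves (ii).

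For (iii), condition on the $\xi$'s and on the position of one of the $M$ points of the block. The identity then holds if $\Delta^*(\ell)$ is $\chi-\vartheta$ plus a centred $\mathrm{Bin}(M-1,\vartheta)$ variable, with the law of the $\xi$'s weighted by $M/b$. This weight has mean one and is at most $\frac32$. Hence
\[
 |\EE\Delta^*|\le1+\frac{\EE|(M-b)\chi|}b\le\frac98,\qquad
 \EE(\Delta^*)^2\le\frac32\Big(\big(\tfrac14\sqrt b+1\big)^2+\tfrac38b\Big)\le3b\le4a(\ell).
\]
The bound $|\Delta^*|\le2a$ follows in the same way as for $\Delta$.
\end{proof}

\end{document}
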